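\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{cited}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OK}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\mes}{mes}

\begin{document}
\title{On the minimal volume of sets of algebraic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Among all sets of $n$ rational integers, $n$ consecutive numbers have the
smallest product of pairwise differences. How small can the norm of this
product be in another number field, and what do the extremal sets look like?
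We find the asymptotics of the logarithm of the minimum in every number
field, with a power-saving error term. For fields with at most two real
places we prove that the extremal sets have a unique limit shape. We compute
the shape and the constant for quadratic fields and for totally complex
quartic fields.
\end{abstract}

\section{Introduction}

Let $K$ be a number field of degree $N$ with ring of integers $\OK$ and
discriminant $\Delta$. The \emph{volume} of a finite set $S\subset\OK$ is
$$
\Vol(S)=\prod_{x,y\in S,\ x\ne y}|N_{K/\Q}(x-y)|,
$$
where the pairs are ordered. Up to normalization, this notion is due to
Volkov and Petrov \cite{VP} for $\mathbb{Z}[i]$, and to Byszewski,
Fr\k{a}czyk and Szumowicz \cite{BFS} in general. Let $M_n$ be the least
volume of an $n$-element set, and call the sets attaining it \emph{minimal}.
For $K=\Q$ the minimal sets consist of consecutive numbers and
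$M_n=(1!\,2!\cdots(n-1)!)^2$.

The volume measures how evenly $S$ is distributed modulo all prime powers at
once. The volume of any $n$-element set is a multiple of the norm $Q_n$ of
$\prod_{k<n}(k!_K)^2$, where $k!_K$ is Bhargava's factorial \cite{Bh}. It
equals $Q_n$ exactly when the set is distributed as evenly as possible modulo
every prime power \cite{VP,BFS}. By \cite{BFS},
$$
\log Q_n=n^2\left(\log n-\tfrac32-\gamma_K+\gamma_\Q\right)+o(n^2),
$$
where $\gamma_K$ is the Euler--Kronecker constant. Fr\k{a}czyk and Szumowicz
\cite{FS} proved that $M_n>Q_n$ for large $n$ whenever $K\ne\Q$. This leaves
open the true size of $M_n$, that is, the best rate of simultaneous
equidistribution that can really be achieved. The same paper introduces a
continuous version of the problem and shows that its minimizers, if they
exist, are open sets with fairly regular boundary. Their existence,
uniqueness and shape are not determined there.

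Let $K$ have $r$ real and $s$ complex places, and put $d=r+s$. We regard
$\OK$ as a lattice of covolume $D=2^{-s}|\Delta|^{1/2}$ in the algebra
$V=V_1\times\dots\times V_d$, where $V_i$ is $\R$ or $\C$. Put
$e_i=\dim_\R V_i$ and $\|x\|=\prod|x_i|^{e_i}$, so that
$\|x\|=|N_{K/\Q}(x)|$ on $K$. We write $|S|$ for cardinality and $\mes$ for
Lebesgue measure. Let $\F$ be the class of probability densities $f\leq1$ on
$V$ with $\int f(x)\log(2+|x|)\,dx<\infty$, and let
$$
I(f)=\iint\log\|x-y\|\,f(x)f(y)\,dx\,dy,\qquad J=J(r,s)=\inf_{f\in\F}I(f).
$$
The maps $x\mapsto ax+b$ with $a,b\in V$ and $\|a\|=1$ preserve $\F$ and $I$.
We call them \emph{admissible}. We identify a set with its indicator
function.

Here are our results.

\begin{theorem}\label{t1}
For every number field, with $\delta=1/(5N)$,
$$
\log M_n=n^2\bigl(\log(Dn)+J(r,s)\bigr)+O_K(n^{2-\delta}\log n).
$$
The infimum $J(r,s)$ is attained, and only by bounded open sets, which we
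call minimal shapes. Every sequence of minimal sets $S_n$ with
$|S_n|=n\to\infty$ has a subsequence along which $S_n$ differs from
$\OK\cap(a_nU+b_n)$ in $o(n)$ points, for some minimal shape $U$ and some
$a_n,b_n\in V$ with $\|a_n\|=Dn$.
\end{theorem}

\begin{theorem}\label{t2}
If $r\leq2$, then the minimal shape is unique up to admissible maps, for any
$s$. Hence in Theorem \ref{t1} one shape $U$ serves for all minimal sets, and
no subsequence is needed.
\end{theorem}

\begin{theorem}\label{t3}
Up to $O_K(n^{-\delta}\log n)$, the ratio $n^{-2}\log M_n$ equals
$$
\log\frac{n\sqrt{|\Delta|}}{2\pi}-\frac12,\qquad
\log\frac{n\sqrt{|\Delta|}}{4\pi}-\frac12,\qquad
\log\frac{n\sqrt{|\Delta|}}{2\sqrt2\,\pi^2}-\frac32
$$
for imaginary quadratic, real quadratic and totally complex quartic fields
respectively. In the first two cases the minimal shape is a disc. In the
third it is the domain bounded by the curve \eqref{curve} below.
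\end{theorem}

In particular, in every field $n^{-2}\log(M_n/Q_n)$ tends to
$\log D+J(r,s)+\frac32+\gamma_K-\gamma_\Q$. The upper bound in Theorem
\ref{t1}, with error $o(n^2)$, is essentially contained in \cite{BFS,FS}. The
new part is the matching lower bound, for which one has to exclude sets
spread over many scales by the units. The imaginary quadratic value of $J$ is
a classical consequence of the Riesz inequality. We do not prove uniqueness
of the shape for $r\geq3$.

\section{Proof of Theorem \ref{t1}}

The letter $C$ denotes constants depending only on $K$, and $n$ is large. We
begin with the continuous problem. For a probability measure $\mu$ on $V_i$
put $L(\mu)=\iint\log|x-y|\,d\mu(x)\,d\mu(y)$. If $\mu_1,\dots,\mu_d$ are the
marginals of $f$, then $I(f)=\sum e_iL(\mu_i)$. A probability density
$g\leq\lambda$ with finite logarithmic moment is carried into $\F$ by the
dilation with factor $\lambda^{1/N}$, which adds $\log\lambda$ to $I$. Hence
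\begin{equation}\label{scale}
I(g)\geq J-\log\lambda.
\end{equation}

\begin{definition}
A density $f\in\F$ is \emph{monotone} if it depends only on
$|x_1|,\dots,|x_d|$ and is non-increasing in each of them. Its
\emph{potentials} are
$$
P_i(t)=\int\log|t-y|\,d\mu_i(y),\qquad \Phi(x)=2\sum e_iP_i(x_i).
$$
\end{definition}

\begin{definition}
A bounded monotone set $U$ of measure $1$ is \emph{stationary} if
$U=\{\Phi<c\}$ for some $c$, where $\Phi$ is the potential of $U$ itself.
\end{definition}

\begin{lemma}\label{kernel}
Let $k(\alpha,\beta)$ be the mean of $\log|x-y|$ over
$[-e^\alpha,e^\alpha]\times[-e^\beta,e^\beta]$. Then
$k(\alpha,\beta)=\frac{\alpha+\beta}2+\kappa(\alpha-\beta)$, where $\kappa$
is even, strictly convex and of class $C^1$, with $|\kappa'|\leq\frac12$.
Moreover, $k(\alpha,\beta)\geq\max(\alpha,\beta)-1$.
\end{lemma}

\begin{proof}
The potential of the uniform distribution on $[-1,1]$ is
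\begin{equation}\label{interval}
\tfrac12\bigl((1+t)\log|1+t|+(1-t)\log|1-t|\bigr)-1.
\end{equation}
For $|t|\leq1$ it equals $-1+\sum_{j\geq1}t^{2j}/((2j-1)2j)$. Averaging over
the shorter interval gives
$$
\kappa(u)=\frac{|u|}2-1+\sum_{j\geq1}\frac{e^{-2j|u|}}{(2j-1)\,2j\,(2j+1)}.
$$
This function is strictly convex for $u>0$, and
$\kappa'(0+)=\frac12-\sum_{j\geq1}\frac1{4j^2-1}=0$. All the claims follow.
\end{proof}

\begin{lemma}\label{monotone}
Let $f\in\F$ be monotone and let $X$ be a random point with density $f$.

1) All $L(\mu_i)$ are finite, and $I(f)\geq-C$.

2) If $I(f)\leq A$, then after multiplying $X$ by a suitable $a$ with
positive coordinates and $\|a\|=1$, all $\E\bigl|\log|X_i|\bigr|$ are bounded
in terms of $A$.

3) Each $P_i(t)$ is a continuous, strictly increasing and unbounded function
of $|t|$. In particular, the level sets of $\Phi$ have measure zero.
\end{lemma}

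\begin{proof}
Put $\xi_i=\log|X_i|$. For any reals $m_i$ the function
$$
g(x)=c_0\prod|x_i|^{-e_i}\exp\left(-\tfrac14\bigl|\log|x_i|-m_i\bigr|\right)
$$
is a probability density, with $c_0$ independent of the $m_i$. Since
$f\leq1$, we have $\log g(X)\leq g(X)/f(X)-1$, so $\E\log g(X)\leq0$. The
positive parts of the $\xi_i$ are integrable, and this inequality shows that
the negative parts are integrable too. Now take $m_i=\E\xi_i$ and put
$\sigma=\sum\E|\xi_i-m_i|$. We get
\begin{equation}\label{gibbs}
\sum e_im_i\geq-\sigma/4-C.
\end{equation}

Each $\mu_i$ is a mixture of uniform distributions on balls centered at $0$.
Let $\xi_i'$ be an independent copy of $\xi_i$. For a complex place
$L(\mu_i)=\E\max(\xi_i,\xi_i')$, because the mean of $\log|x-y|$ over a
circle $|y|=\mathrm{const}$ is $\log\max(|x|,|y|)$. For a real place Lemma
\ref{kernel} gives $L(\mu_i)\geq\E\max(\xi_i,\xi'_i)-1$. In both cases
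$L(\mu_i)\geq m_i+\frac12\E|\xi_i-m_i|-1$. Therefore
$$
I(f)\geq\sum e_im_i+\sigma/2-N\geq\sigma/4-C.
$$
This proves 1). Together with \eqref{gibbs}, it bounds $\sigma$ and
$|\sum e_im_i|$ in terms of $A$. Choosing $a$ so that all $m_i$ become equal,
we get 2).

The potential of a centered ball has the properties listed in 3), by
\eqref{interval} or by the formula for circles. They pass to the mixture,
since $P_i(0)=m_i$ and $P_i(t)\leq\E\log(|t|+|X_i|)$ are finite.
\end{proof}

The next step is a symmetrization. Its discrete form was used for volumes in
\cite{VP,BFS}, and its continuous form in \cite{FS}. For $f\in\F$, take the
symmetric decreasing rearrangement in $x_1$, then in $x_2$, and so on, and
call the result $f^*$. Let $X,Y$ be independent with density $f$, and let
$X^*,Y^*$ be independent with density $f^*$.

\begin{lemma}\label{symm}
The density $f^*$ belongs to $\F$ and is monotone. For all $i$ and $t>0$,
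\begin{equation}\label{pairs}
\Pr(|X_i-Y_i|\leq t)\leq\Pr(|X^*_i-Y^*_i|\leq t).
\end{equation}
Consequently $I(f)\geq I(f^*)$. Equality holds only if $f$ is a translate of
$f^*$.
\end{lemma}

\begin{proof}
The rearrangement in $x_i$ changes only the $i$-th marginal and does not
increase $\E\log(2+|X_i|)$. It preserves pointwise inequalities between
fibers, so it keeps the monotonicity already gained in other variables. The
Riesz inequality \cite[Theorem 3.7]{LL}, applied to each pair of fibers,
gives \eqref{pairs}. The difference $L(\mu_i)-L(\mu_i^*)$ is the integral of
the gap in \eqref{pairs} against $dt/t$. So $I(f)\geq I(f^*)$.

If equality holds, then $|X_i-Y_i|$ and $|X_i^*-Y_i^*|$ have the same
distribution. So at each step the Riesz inequality with the kernel
$e^{-|x-y|^2}$ is an equality for almost every pair of fibers. For a strictly
decreasing kernel, equality forces two non-zero functions to be translates of
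their rearrangements by a common vector \cite[Theorem 3.9]{LL}. Thus each
step is a translation.
\end{proof}

\begin{lemma}\label{compact}
The number $J$ is finite. If $f_m\in\F$ and $I(f_m)\to J$, then, after
admissible maps, a subsequence of the measures $f_m\,dx$ converges weakly to
a minimizer of $I$. Every minimizer is a translate of a stationary set.
\end{lemma}

\begin{proof}
Finiteness follows from Lemmas \ref{monotone} and \ref{symm}. Let
$X,Y,X^*,Y^*$ correspond to $f_m$. Rearrangement commutes with positive
multipliers, so we may assume that $\E\bigl|\log|X_i^*|\bigr|\leq C$.

Let $t<1/16$. The density of $Y_i^*$ is radially decreasing, so a ball of
radius $t$ whose center has modulus greater than $\sqrt t$ has probability at
most $2\sqrt t$. By \eqref{pairs},
\begin{equation}\label{near}
\Pr(|X_i-Y_i|\leq t)\leq\Pr(|X_i^*|\leq2\sqrt t)^2+2\sqrt t
\leq C/\log^2t.
\end{equation}
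Integrating the gap in \eqref{pairs} over $t>1$ only, we also get
$$
\E\log^+|X_i-Y_i|\leq\E\log^+|X_i^*-Y_i^*|+I(f_m)-J\leq C.
$$
By Fubini's theorem, a translation makes $\E\log^+|X_i|\leq C$ for all $i$.
So the measures are tight, and a subsequence converges weakly to some
$f\in\F$. By \eqref{near}, replacing $\log|x-y|$ by
$\log\max(|x-y|,t)$ changes each $L(\mu_i)$ by at most $C/|\log t|$,
uniformly in $m$. The truncated energies are lower semicontinuous. Hence
$I(f)=J$.

Now let $f$ be any minimizer. By Lemma \ref{symm} we may translate it so that
it is monotone. Let $\Phi$ be its potential, and choose $c$ so that the
bounded set $U=\{\Phi<c\}$ has measure $1$. The derivative of
$I((1-t)f+t1_U)$ at $t=0$ is $\int(\Phi-c)(1_U-f)$. It is negative unless
$f=1_U$ almost everywhere. So $f=1_U$, and $U$ is stationary.
\end{proof}

We turn to the lattice. A \emph{box} is a product of closed balls in the
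$V_i$. Two familiar facts will be needed.

\begin{proposition}\label{units}
1) If $\|a\|\ne0$, then for some unit $u\in\OK^\times$ all the numbers
$|u_ia_i|$ lie between $C^{-1}\|a\|^{1/N}$ and $C\|a\|^{1/N}$.

2) A box of measure $v\geq1$ contains $v/D+O_K(v^{1-1/N})$ points of $\OK$.
\end{proposition}

The first is a consequence of Dirichlet's unit theorem. The second follows
from it, since a unit makes the radii of the box comparable.

\medskip\noindent\textbf{The upper bound.}
Let $U$ be a minimal shape and let $F$ be a fixed fundamental parallelepiped
of $\OK$. Put $n'=n+n^{2/3}$ and $R=(Dn')^{1/N}$. Form a random set $S$ by
including each $x\in\OK$ independently with probability
$\mes((x+F)\cap RU)/D$. Then $\E|S|=n'$, and
$\Pr(|S|<n)=O(n^{-1/3})$ by Chebyshev's inequality. The marginals of $U$ have
bounded densities and bounded supports, so
\begin{align*}
\E\log\Vol(S)&\leq D^{-2}\iint_{RU\times RU}
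\sum e_i\log(|x_i-y_i|+C)\,dx\,dy\\
&=n'^2\bigl(\log(Dn')+J+O(R^{-1}\log R)\bigr).
\end{align*}
Every non-zero integer has norm at least $1$. So $\Vol(S)\geq1$ always, and
$\Vol(S)\geq M_n$ if $|S|\geq n$. It follows that
\begin{equation}\label{upper}
\log M_n\leq n^2(\log(Dn)+J)+O(n^{2-\delta}\log n).
\end{equation}

\medskip\noindent\textbf{The lower bound.}
We first confine a minimal set to a box of polynomial size. Linear forms in
logarithms were used for a similar purpose in \cite{FS}, for sets of volume
$Q_n$. We use them through the following result, in which $h$ is the absolute
logarithmic height.

\begin{cited}[Bugeaud and Gy\H{o}ry \cite{BG}]
If $\alpha,\beta\in K^\times$ and units $u,v\in\OK^\times$ satisfy
$\alpha u+\beta v=1$, then $h(u),h(v)\leq C\max(1,h(\alpha),h(\beta))$, where
$C$ depends only on $K$.
\end{cited}

By Proposition \ref{units}, a non-zero integer $a$ is a unit times a number
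of height at most $C+\log\|a\|$. For distinct $x,y,z\in\OK$, apply the
theorem to the relation $\frac{z-x}{y-x}+\frac{y-z}{y-x}=1$. Since
$\bigl|\log|\lambda_i|\bigr|\leq Nh(\lambda)$ for $\lambda\in K^\times$, we
obtain for every $i$
\begin{equation}\label{triangle}
\left|\log\frac{|z_i-x_i|}{|y_i-x_i|}\right|
\leq C\bigl(1+\log\|x-y\|+\log\|y-z\|+\log\|z-x\|\bigr).
\end{equation}

\begin{lemma}\label{confine}
Let $S$ be a minimal set of $n$ points. After a translation by an integer and
multiplication by a unit, $n^{-C}\leq|x_i-y_i|\leq n^C$ for all $i$ and all
distinct $x,y\in S$.
\end{lemma}

\begin{proof}
By \eqref{upper}, the non-negative numbers $\log\|x-y\|$ have mean at most
$C\log n$. So there are distinct $a,b\in S$ with
$$
\log\|a-b\|+\frac1n\sum_{z\ne a,b}
\bigl(\log\|z-a\|+\log\|z-b\|\bigr)\leq C\log n.
$$
We may assume that $a=0$ and that all $|b_i|$ are at most $n^C$. Put
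$H(z)=\max_i\log(2+|z_i|)$. Applying \eqref{triangle} to the triples $0,b,z$
gives $\sum_{z\in S}H(z)\leq Cn\log n$. So at least half of the points of $S$
satisfy $H(z)\leq C\log n$. Call them central.

Let $w\in S$ maximize $H$, and suppose that $w$ is not central. For distinct
central points $z,z'$, inequality \eqref{triangle} gives
$$
H(w)\leq C\bigl(\log n+\log\|w-z\|+\log\|w-z'\|\bigr).
$$
Summing over $\lfloor n/4\rfloor$ disjoint pairs, we get
$$
nH(w)\leq Cn\log n+C\sum_{z\ne w}\log\|w-z\|.
$$
Choose $j\in\{0,1,\dots,n\}\setminus S$. Replacing $w$ by $j$ cannot decrease
the volume. Therefore
$$
\sum_{z\ne w}\log\|w-z\|\leq\sum_{z\ne w}\log\|j-z\|
\leq N\sum_{z\in S}(\log n+H(z))\leq Cn\log n.
$$
Thus $H(w)\leq C\log n$ in any case. This gives the upper bound for
$|x_i-y_i|$, and the lower one follows from $\|x-y\|\geq1$.
\end{proof}

Let $S$ be as in Lemma \ref{confine}. We spread each of its points over a box
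adapted to the local spacing of $S$. Put $\eta=n^{-\delta}$ and
$\ell=\lceil\eta n\rceil$. For $t\in V_i$, let $\rho_i(t)$ be the least
radius of a closed ball with center $t$ that contains $\ell$ of the $n$
distinct numbers $x_i$, $x\in S$. The function $\rho_i$ is $1$-Lipschitz, and
$n^{-C}\leq\rho_i(x_i)\leq n^C$ for $x\in S$. Let $B(z)$ be the box with
center $z$ and radii $\eta\rho_i(z_i)$, and put
$$
S'=\{x\in S:\ \mes B(x)\geq\eta^{-N}\},\qquad
g=\frac1{|S'|}\sum_{x\in S'}\frac{1_{B(x)}}{\mes B(x)}.
$$

First we show that $|S\setminus S'|=O(\eta n)$. Fix $i$ and divide the
numbers $x_i$ into $O(\log n)$ classes by the condition
$2^j\leq\rho_i(x_i)<2^{j+1}$. In one class take a maximal subset with mutual
distances greater than $2^{j+2}$. The balls of radius $2^{j+1}$ around its
points are disjoint and contain at least $\ell$ numbers each. So the class is
covered by at most $n/\ell$ balls of radius $2^{j+2}$. Doing this for every
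$i$ divides $S$ into $O((\eta^{-1}\log n)^d)$ groups. The group of $x$ lies
in a box with radii at most $4\rho_i(x_i)$. If $x\notin S'$, this box has
measure at most $4^N\eta^{-2N}$, so the group has $O(\eta^{-2N})$ points.
Hence
$$
|S\setminus S'|=O(\eta^{-3N}\log^dn)=O(n^{3/5}\log^dn)=O(\eta n).
$$

Next we bound $g$. Suppose that $z\in B(x)$ with $x\in S'$. Then
$|\rho_i(z_i)-\rho_i(x_i)|\leq\eta\rho_i(x_i)$ for all $i$. So
$\mes B(x)=(1+O(\eta))\mes B(z)$, and $x$ lies in the box $B(z)$ enlarged
$(1-\eta)^{-1}$ times about its center. Since
$\mes B(z)\geq\frac12\eta^{-N}$, Proposition \ref{units} shows that the
number of such $x$ is at most $(1+O(\eta))\mes B(z)/D$. Therefore
$$
g\leq\lambda:=\frac{1+C\eta}{Dn}.
$$

Finally we bound $I(g)$. Call a pair $(x,y)$ of points of $S'$
\emph{regular} if $|x_i-y_i|\geq\max(\rho_i(x_i),\rho_i(y_i))$ for all $i$.
At most $2d\ell n$ pairs, the diagonal included, are not regular. Let
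$x'\in B(x)$ and $y'\in B(y)$. For a regular pair,
\begin{equation}\label{regular}
(1-2\eta)|x_i-y_i|\leq|x_i'-y_i'|\leq(1+2\eta)|x_i-y_i|.
\end{equation}
For any other pair, $\log\|x'-y'\|\leq C\log n$. All terms of $\log\Vol(S)$
are non-negative, so
\begin{equation}\label{compare}
|S'|^2I(g)\leq\log M_n+O(\eta n^2\log n).
\end{equation}
By \eqref{scale}, $I(g)\geq J+\log(Dn)-O(\eta)$. Together with \eqref{upper}
this proves the asymptotic formula.

\medskip\noindent\textbf{The limit shape.}
By \eqref{upper} and \eqref{compare}, $I(g)+\log\lambda\to J$. Apply Lemma
\ref{compact} to the dilates of $g$. Along a subsequence we get maps
$\varphi_n(x)=a_n^{-1}(x-b_n)$ with $\|a_n\|=Dn$, under which $g\,dx$
converges weakly to a minimal shape $U$.

Choose $x,y\in S'$ independently and uniformly, and then choose $x'\in B(x)$
and $y'\in B(y)$ uniformly. With probability tending to $1$ the pair $(x,y)$
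is regular. In that case $|x_i'-x_i|\leq2\eta|x_i'-y_i'|$ by
\eqref{regular}. The distributions of $\varphi_n(x')-\varphi_n(y')$ are
tight, so $\varphi_n(x')-\varphi_n(x)\to0$ in probability. Hence the
normalized counting measure of $\varphi_n(S)$ also converges to $U$. As $U$
is open, $n-o(n)$ points of $S$ lie in $a_nU+b_n$.

On the other hand, the boundary of $U$ has measure zero, and a unit makes all
coordinates of $a_n$ comparable to $n^{1/N}$ in modulus. So $a_nU+b_n$
contains $n+o(n)$ points of $\OK$. This completes the proof of Theorem
\ref{t1}.

\section{Proof of Theorem \ref{t2}}

We prove more: \emph{if $r\leq2$, then any two stationary sets $U,W$ differ
by a multiplier of norm $1$.} By Lemma \ref{compact} this implies the
theorem. It also shows that every stationary set is a minimal shape.

Order the places so that $V_2,\dots,V_{d-1}$ are complex. This is the only
use of the assumption $r\leq2$. Let $\mu_i$ and $\nu_i$ be the marginals of
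$U$ and $W$. Let $P_i$ and $\Phi$ be the potentials of $U=\{\Phi<c\}$, and
put $p=c-\Phi$. The function $p$ is bounded and positive on $U$, and it
vanishes on the boundary. A \emph{fiber} in direction $i$ is a section of $U$
obtained by fixing all coordinates except $x_i$.

We compare $U$ and $W$ by Knothe's map \cite{Kn}. Let $v_i$ be the measure of
the ball of radius $|x_i|$ in $V_i$, that is, $2|x_i|$ or $\pi|x_i|^2$. The
map $x\mapsto v$ carries Lebesgue measure to Lebesgue measure on
$(0,\infty)^d$. In these coordinates let $u_i(v_1,\dots,v_i)$ be the
$(d-i)$-dimensional measure of the section of $U$. Thus $u_0=1$, and $u_d$ is
the indicator of $U$. Define $w_i$ in the same way for $W$. For $v\in U$
define $T_1,\dots,T_d$ successively by
$$
\frac{\int_0^{v_i}u_i(v_1,\dots,v_{i-1},t)\,dt}{u_{i-1}(v_1,\dots,v_{i-1})}
=\frac{\int_0^{T_i}w_i(T_1,\dots,T_{i-1},t)\,dt}{w_{i-1}(T_1,\dots,T_{i-1})}.
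$$
Keeping the signs and arguments of the $x_i$, we get a map $T$ that carries
the uniform distribution on $U$ to that on $W$.

The function $T_i$ depends only on $v_1,\dots,v_i$. The functions $u_i,w_i$
are continuous where they are positive, by Lemma \ref{monotone}. So on each
fiber in direction $i$ the function $T_i$ increases from $0$ and has the
continuous positive derivative
$$
\tau_i=\frac{\partial T_i}{\partial v_i}
=\frac{u_i/u_{i-1}}{(w_i/w_{i-1})\circ T}.
$$
In particular, $\tau_1\cdots\tau_d=1$. Each $\log\tau_i$ is integrable on
$U$, because $u_i\log u_i$ and $w_i\log w_i$ are bounded functions with
bounded supports.

\begin{lemma}\label{main}
For every $i$,
$$
e_i\bigl(L(\nu_i)-L(\mu_i)\bigr)\geq\int_Up\log\tau_i.
$$
Equality holds only if $\tau_i$ is almost everywhere constant on $U$.
\end{lemma}

\begin{proof}
There are three cases, and each has its own argument. Expectations refer to
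two independent uniform points of $U$. A prime marks the values at the second
point.

\medskip\noindent\emph{A complex place, in any position.}
We have
$$
2L(\mu_i)=\E\max(\log v_i,\log v_i')-\log\pi,
$$
and the same formula holds for $\nu_i$ with $T_i$ in place of $v_i$. Bound
$\max(\log T_i,\log T'_i)$ from below by $\log T_i$ if $v_i>v_i'$, and by
$\log T_i'$ otherwise. If $G$ is the distribution function of $v_i$, this
gives
\begin{equation}\label{complex}
2\bigl(L(\nu_i)-L(\mu_i)\bigr)\geq\int_U2G(v_i)\log\frac{T_i}{v_i}.
\end{equation}
Since $P_i(t)=\int\log\max(|t|,|y|)\,d\mu_i(y)$, we have
\begin{equation}\label{force}
\partial\Phi/\partial v_i=2G(v_i)/v_i.
\end{equation}
So on a fiber $0<v_i<A$ we have $p=\int_{v_i}^A2G(t)\,dt/t$. By the theorem
of Fubini and Jensen's inequality,
$$
\int_0^Ap\log\tau_i\,dv_i
=\int_0^A2G(t)\left(\frac1t\int_0^t\log\tau_i\,dv_i\right)dt
\leq\int_0^A2G(t)\log\frac{T_i(t)}t\,dt.
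$$
Integrating over the fibers and using \eqref{complex} proves the inequality.

Equality in Jensen's inequality means that $\tau_i$ is constant on almost
every fiber, so $T_i=\tau_iv_i$. Equality in \eqref{complex} means that
$(T_i-T_i')(v_i-v_i')\geq0$ almost surely. Any two fibers share an interval
of small values of $v_i$. Taking $v_i$ and $v_i'$ close to each other there,
in both orders, we find that the constants agree for almost every pair of
fibers.

\medskip\noindent\emph{A real place in the first position.}
Here we follow the method that Calvez and Carrillo \cite{CC} used for the
logarithmic Hardy--Littlewood--Sobolev inequality. The first coordinate of
$T$ is an odd increasing function $\theta$ of $x_1$ alone, with derivative
$\tau_1$. By Jensen's inequality on the interval between $x$ and $y$,
$$
L(\nu_1)-L(\mu_1)
=\iint\log\frac{\theta(x)-\theta(y)}{x-y}\,d\mu_1(x)\,d\mu_1(y)
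\geq\int\omega(t)\log\tau_1(t)\,dt,
$$
where
$$
\omega(t)=2\iint_{y<t<x}\frac{d\mu_1(x)\,d\mu_1(y)}{x-y}.
$$
The inequality is strict unless $\tau_1$ is constant.

It remains to see that $\omega(t)$ is the integral of $p$ over the section
$\{x_1=t\}$ of $U$. This also justifies the change in the order of
integration above. The density of $\mu_1$ lies in $L^2$. So $P_1$ is locally
absolutely continuous, and its derivative is the principal value of
$\int d\mu_1(y)/(x-y)$. For a smooth function $\psi$, the antisymmetry of the
Hilbert transform gives
$$
\int\omega\psi'
=\iint\frac{\psi(x)-\psi(y)}{x-y}\,d\mu_1(x)\,d\mu_1(y)
=\int_U2P_1'(x_1)\psi(x_1)=\int_Up\,\psi'(x_1).
$$
The last step is integration by parts along the fibers, at whose ends $p$
vanishes. Since $\psi'$ is an arbitrary smooth function, the claim follows.

\medskip\noindent\emph{A real place in the last position.}
Here we compare the marginals interval by interval. Convexity along a related
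interpolation of layers was used by Delgadino, Yan and Yao \cite{DYY}. On a
fiber $|x_d|<e^\alpha$ the map $T$ multiplies $x_d$ by the number
$\tau_d=e^\beta$, which is constant on the fiber. Thus $\mu_d$ is a mixture
of uniform distributions on the intervals $(-e^\alpha,e^\alpha)$, and $\nu_d$
is the same mixture with $\alpha+\beta$ in place of $\alpha$. The function
$k$ of Lemma \ref{kernel} is convex and symmetric. Therefore
$$
L(\nu_d)-L(\mu_d)
=\E\bigl(k(\alpha+\beta,\alpha'+\beta')-k(\alpha,\alpha')\bigr)
\geq2\,\E\bigl(\beta\,\partial_1k(\alpha,\alpha')\bigr).
$$
By the strict convexity of $\kappa$, equality requires $\beta=\beta'$ almost
surely.

The mean of $k(\alpha,\alpha')$ over $\alpha'$ is the mean value
$\overline P(\alpha)$ of $P_d$ on $(-e^\alpha,e^\alpha)$. As $\partial_1k$ is
bounded, we may differentiate in $\alpha$. So the mean of
$2\partial_1k(\alpha,\alpha')$ over $\alpha'$ is
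$2(P_d(e^\alpha)-\overline P(\alpha))$. This is exactly the mean of
$p=2(P_d(e^\alpha)-P_d(x_d))$ over the fiber. Hence the right-hand side above
equals $\int_Up\log\tau_d$.
\end{proof}

Summing over $i$, we get
$$
I(W)-I(U)\geq\int_Up\log(\tau_1\cdots\tau_d)=0.
$$
The roles of $U$ and $W$ can be exchanged, so $I(W)=I(U)$. Then equality
holds in Lemma \ref{main} for every $i$, and all $\tau_i$ are constant. Thus
$T$ is multiplication by an element of norm $1$, and Theorem \ref{t2}
follows.

\section{Examples of minimal shapes}

To prove Theorem \ref{t3} it is now enough to exhibit one stationary set in
each case and to compute its energy.

Let $V=\C$. The disc of area $1$ is stationary. The variable $v=\pi|x|^2$ is
uniform on $(0,1)$, so
$$
J(0,1)=\E\max(\log v,\log v')-\log\pi=-\tfrac12-\log\pi.
$$

Let $V=\R^2$ and let $U$ be the disc of radius $R=\pi^{-1/2}$. Both marginals
are the semicircle law on $[-R,R]$. Its potential on this interval is
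$t^2/R^2+\log(R/2)-\frac12$, and its energy is $\log(R/2)-\frac14$. So $\Phi$
is constant on the boundary circle. Since $\Phi$ is strictly increasing in
$|x_1|$ and $|x_2|$, the disc is stationary. Hence
$$
J(2,0)=-\tfrac12-\log4\pi.
$$
Thus, up to $o(n)$ points, a minimal set in a real quadratic field consists
of the integers in an ellipse whose axes are parallel to the coordinate axes
of the two embeddings.

Let $V=\C^2$ and $v_i=\pi|x_i|^2$. Put $q=(2\sqrt2\,e^{-\pi/4})^{1/2}$, and
let $U$ be the region between the coordinate axes and the curve
\begin{equation}\label{curve}
v_i=q\,e^{\theta_i/2}\sin\frac{\theta_i}2\quad(i=1,2),\qquad
\theta_1,\theta_2\geq0,\quad\theta_1+\theta_2=\frac\pi2.
\end{equation}
On this curve
$$
v_1v_2=\sin\theta_1+\cos\theta_1-1,\qquad
d\log v_i=\tfrac12\bigl(1+\cot(\theta_i/2)\bigr)\,d\theta_i.
$$
These give $v_1v_2\,d\log v_i=\cos\theta_i\,d\theta_i$. So $U$ has measure
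$1$, and the distribution function of $v_i$ is $G_i=\sin\theta_i$. By
\eqref{force}, along the curve
$$
d\Phi=2G_1\,d\log v_1+2G_2\,d\log v_2=\frac{d(G_1^2+G_2^2)}{v_1v_2}=0.
$$
Hence $U$ is stationary. Integration by parts gives
\begin{align*}
\E\max(\log v_i,\log v_i')
&=\log\frac{qe^{\pi/4}}{\sqrt2}
-\frac12\int_0^{\pi/2}\sin^2\theta\left(1+\cot\frac\theta2\right)d\theta\\
&=\tfrac14\log2-\tfrac34.
\end{align*}
Therefore
$$
J(0,2)=\tfrac12\log2-\tfrac32-2\log\pi.
$$
Substituting the three values of $J$ and $D=2^{-s}|\Delta|^{1/2}$ into
Theorem \ref{t1} gives Theorem \ref{t3}.

\medskip
For fields of large degree the constant can be found approximately, in all
signatures.

\begin{proposition}
With an absolute implied constant,
$$
0\leq J(r,s)+r\log2\pi+s\log\pi e=O(N^{3/4}).
$$
\end{proposition}

\begin{proof}
Let $\mathcal H(\mu)$ denote differential entropy. The sharp logarithmic
Hardy--Littlewood--Sobolev inequality \cite{CL,Be} states that
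$L(\mu)-\mathcal H(\mu)\geq-\log2\pi$ on $\R$, and that
$2L(\mu)-\mathcal H(\mu)\geq-\log\pi e$ on $\C$. Equality holds for the
densities $\pi^{-1}(1+|x|^2)^{-1}$ and $\pi^{-1}(1+|x|^2)^{-2}$ respectively.
For a minimal shape $U$, subadditivity of entropy gives
$\sum\mathcal H(\mu_i)\geq\log\mes U=0$. This proves the lower bound.

For the upper bound, let $X$ have the product $g$ of the extremal densities.
The variance of $\log g(X)$ is $O(N)$. So the event
$\log g(X)\leq-\sum\mathcal H(\mu_i)+N^{3/4}$ has probability
$1-O(N^{-1/2})$. By the Cauchy--Schwarz inequality, conditioning on it
changes each $L(\mu_i)$ by $O(N^{-1/4})$. Now apply \eqref{scale} to the
conditioned density.
\end{proof}

Lemma \ref{main} handles a real place only when it comes first or last in
Knothe's map, and this is why the proof of Theorem \ref{t2} stops at $r=2$.
We expect the restriction to be unnecessary.

\begin{conjecture}
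In every signature the minimal shape is unique up to admissible maps.
\end{conjecture}

The first open case is that of totally real cubic fields.

\end{document}
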